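\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\LR}{\mathtt{LR}}
\newcommand{\TV}{\mathtt{TV}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{The list replicability number is uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The list replicability number of a concept class is the least $L$ such that some learner, for every realizable distribution, almost always outputs one of $L$ fixed accurate hypotheses. Blondal, Hatami, Hatami, Lalov, and Tretiak asked whether list replicability is characterized by a combinatorial dimension. We answer the exact version of this question in the negative: no algorithm computes the list replicability number of a finite class. It is undecidable whether this number is $3$ or $4$, both for binary partial classes of Littlestone dimension $3$ and for total classes with $34$ labels.

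The threshold is sharp: whether lists of size $L$ suffice is decidable for $L\le 2$ and undecidable for every $L\ge3$. It follows that global stability is uncomputable, and that the sample complexity of optimally list-replicable learners has no computable bound. The proofs take place in the space of realizable distributions. For the classes we construct, the shortest list is achievable exactly when this space retracts onto the sphere spanned by a shattered set.
\end{abstract}

\section{Introduction}\label{sec-intro}
Much of learning theory describes a statistical property of a class by a combinatorial parameter. The VC dimension does this for PAC learning, and the Littlestone dimension gives the exact mistake bound in online learning. Such parameters are defined by the presence of a finite pattern in the class. On a finite class they can therefore be found by exhaustive search.

No such description is known for \emph{list replicability} \cite{CMY,DPVV}. Here one wants independent runs of a learner to return nearly always a hypothesis from the same short list.

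\begin{definition}[List replicability number]\label{def-lr}
An \emph{$(\eps,\delta,L)$-learner} for a class $\cH$ is a possibly randomized learning rule with a fixed sample size and the following property. For every realizable distribution $\mu$ there are at most $L$ hypotheses, each of loss at most $\eps$ on $\mu$, such that the output is one of them with probability at least $1-\delta$. We write $\LR(\cH,\eps)$ for the least $L$ such that these learners exist for all $\delta>0$, and put $\LR(\cH)=\sup_{\eps>0}\LR(\cH,\eps)$.
\end{definition}

Among the open problems in \cite{BHHLT25a}, which studies partial classes, is whether some combinatorial notion of dimension characterizes list replicability. We show that no computable parameter gives its value, even on finite classes.

\subsection*{What cannot be computed}

\begin{theorem}[Uncomputability]\label{th-main}
Given an integer polynomial $P$ in several variables, one can compute
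\begin{itemize}
\item a finite binary partial class $\cH_P$ of VC dimension and Littlestone dimension $3$, and
\item a finite total class $\cH'_P$ with $34$ labels,
\end{itemize}
such that
\[
\LR(\cH_P)=\LR(\cH'_P)=\begin{cases}3&\text{if $P$ has an integer zero,}\\4&\text{otherwise.}\end{cases}
\]
Moreover, $\LR(\cH_P,\eps)=\LR(\cH_P)$ for all $0<\eps<1/2$. In particular, $\LR$ is uncomputable on each of the two kinds of classes.
\end{theorem}

The last assertion uses the unsolvability of Hilbert's tenth problem \cite{Mat}. Our second result determines the list sizes for which this phenomenon occurs.

\begin{theorem}[The threshold]\label{th-threshold}
Fix $L\ge1$, and consider the problem of deciding whether a given finite class has $\LR\le L$.
\begin{itemize}
\item For $L\le2$ it is decidable, for partial and total classes with any number of labels.
\item For $L\ge3$ it is undecidable, already for total classes over a label set that depends only on $L$. For odd $L\ge3$ it is also undecidable for binary partial classes.
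\end{itemize}
\end{theorem}

There is a statistical counterpart: shortening the list by one hypothesis can raise the sample complexity from an absolute constant to more than any computable function.

\begin{corollary}[Sample complexity]\label{cor-sample}
Every class $\cH_P$ has an $(\eps,\delta,4)$-learner whose sample size depends only on $\eps$ and $\delta$. On the other hand, for every computable $T\colon\mathbb N\to\mathbb N$ there is a class $\cH_P$, on a domain $X$, such that $\LR(\cH_P)=3$ and every $(\frac14,\frac15,3)$-learner for it uses more than $T(|X|)$ examples.
\end{corollary}

\begin{corollary}[Stability and provability]\label{cor-zfc}
The global stability parameter of a finite class is uncomputable. If ZFC is consistent, there is a finite class with $\LR=4$ for which ZFC does not prove that $\LR=4$.
\end{corollary}

\subsection*{Earlier work}
Replicable learning was introduced in \cite{ILPS} and global stability in \cite{BLM}. List replicability comes from \cite{CMY,DPVV}, and Chase, Moran, and Yehudayoff \cite{CMY} showed that it is the reciprocal of global stability.

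For finite classes, Chase, Chornomaz, Moran, and Yehudayoff \cite{CCMY} expressed $\LR$ through the overlap of covers of the space of realizable distributions. Blondal, Hatami, Hatami, Lalov, and Tretiak \cite{BHHLT25b} developed this into the simplicial covering dimension and computed $\LR$ for extremal classes, including the binary cube. These characterizations range over all covers and do not provide an algorithm. Theorem~\ref{th-main} shows that this is unavoidable for partial and for multiclass classes. Further bounds relate $\LR$ to the spherical dimension \cite{CMW}, and to the $\mathbb Z_2$-index and sign-rank \cite{BHHLT26}. From Chornomaz, Moran, and Waknine \cite{CMW} we use the description of the realizable distributions as a simplicial complex, in which a shattered set spans the boundary of a crosspolytope.

The undecidability itself is inherited from the theorem of \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek, and Wagner \cite{CKMVW} on extending continuous maps. The decidable case rests on the extension of Makanin's algorithm by Diekert, Guti\'errez, and Hagenah \cite{DGH}. Our contribution is the translation between these problems and learning. Independence from ZFC was first exhibited in learning theory by Ben-David, Hrube\v s, Moran, Shpilka, and Yehudayoff \cite{BHMSY}, for a class over the continuum. Here all classes are finite.

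\subsection*{What remains open}
Our results concern the exact value of $\LR$. They do not exclude a dimension that only bounds $\LR$ from both sides, or one that only decides whether it is finite. They also do not cover classes that are both binary and total.

\begin{question}
Is $\LR$ computable on finite binary total classes? Can it be approximated within a constant factor on all finite classes?
\end{question}

The first case needs a different construction. For a binary total class, every concept contains $(x,+)$ or $(x,-)$. Its space of realizable distributions is thus a union of two cones, and has no nonzero cup products in positive degrees. Our reduction relies on the quadratic structure that such products detect.

\subsection*{Paper overview}
Section~\ref{sec-prelim} collects the tools. Section~\ref{sec-anchored} introduces anchored classes and states the criterion for their list replicability number. Section~\ref{sec-app} derives the undecidability results. Appendices~\ref{app-basic}--\ref{app-total} prove the supporting statements, and Appendix~\ref{app-short} gives the algorithm for $L\le2$.

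\section{Preliminaries}\label{sec-prelim}

\subsection{Learning theory toolbox}
The domain $X$ and the label set $Y$ are finite. An \emph{example} is an element of $X\times Y$. A \emph{concept} is a function from a nonempty subset of $X$ to $Y$, which we identify with its set of examples. A \emph{class} is a nonempty set of concepts. It is \emph{total} if all its concepts are defined on all of $X$, and \emph{binary} if $Y=\{-,+\}$. We say \emph{partial} when totality is not required. A \emph{hypothesis} is any element of $\cF=Y^X$.

A distribution $\mu$ on examples is \emph{realizable} if its support is contained in a concept. We put $\loss_\mu(f)=\Pr_{(x,y)\sim\mu}[f(x)\ne y]$, which is $1$-Lipschitz in $\mu$ for the total variation distance $\TV$. Let $\Delta_\cH$ be the simplicial complex whose faces are the subsets of concepts. Its points, in barycentric coordinates, are the realizable distributions.

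The \emph{global stability parameter} $\rho(\cH)$ is the supremum of all $\rho$ with the following property. For each $\eps>0$ there is a learning rule which, on every realizable distribution, outputs some single hypothesis of loss at most $\eps$ with probability at least $\rho$.

It is convenient to replace learners by continuous maps. Let $\Sigma(\cF)$ be the simplex of probability vectors on $\cF$, and let $\langle f\rangle$ be its vertex at $f$.

\begin{definition}[Selector]
An \emph{$(\eps,L)$-selector} for $\cH$ is a continuous map $w\colon\Delta_\cH\to\Sigma(\cF)$ such that, for every $\mu$, the support of $w(\mu)$ consists of at most $L$ hypotheses, each of loss at most $\eps$ on $\mu$.
\end{definition}

The next lemma is a form of the characterizations in \cite{CMY,CCMY}. We prove it in Appendix~\ref{app-basic}, as we need it for partial and multiclass classes.

\begin{lemma}[Learners and selectors]\label{lem-selector}
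Let $\cH$ be a finite class.
\begin{enumerate}
\item An $(\eps,L)$-selector gives an $(\eps,\delta,L)$-learner for every $\delta>0$.
\item An $(\eps,\delta,L)$-learner with $\delta<1/(L+1)$ gives an $(\eps',L)$-selector for every $\eps'>\eps$.
\end{enumerate}
Hence $\LR(\cH)\le L$ if and only if $(\eps,L)$-selectors exist for all $\eps>0$. Also, $\rho(\cH)=1/\LR(\cH)$.
\end{lemma}

\subsection{Topological toolbox}
All complexes are finite and simplicial, and we do not distinguish a complex from its geometric realization. A subcomplex $A\subseteq K$ is \emph{induced} if it contains every face of $K$ whose vertices lie in $A$. It is a \emph{retract} of $K$ if the identity of $A$ extends to a continuous map $K\to A$. We write $\operatorname{sd}K$ for the barycentric subdivision, whose simplices are the chains of nonempty faces of $K$.

We use three standard facts; see \cite{Hat,Bjo}.
\begin{itemize}
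\item \emph{Homotopy extension.} If two maps on a subcomplex are homotopic and one extends to the whole complex, then so does the other.
\item \emph{Carriers.} Assign to each face $\omega$ of a complex a subspace $C(\omega)$ of a target space, increasing in $\omega$. Suppose that a map on a subcomplex sends each $\omega$ into $C(\omega)$, and that $C(\omega)$ is $(\dim\omega-1)$-connected for every other face. Then the map extends to the whole complex with the same property.
\item \emph{Joins.} A join of $L$ nonempty finite sets is $(L-2)$-connected.
\end{itemize}

For $k\ge2$, let $T_k$ be a fixed triangulation of $S^k$ if $k$ is even, and of $S^k\vee S^k$ if $k$ is odd.

\begin{theorem}[{\cite{CKMVW}}, Theorem 1.1(a) and its proof]\label{th-extension}
Fix $k\ge2$. Given an integer polynomial $P$, one can compute complexes $B\subseteq Z$ with $\dim Z\le2k$ and a simplicial map $\varphi\colon B\to T_k$, such that $\varphi$ extends continuously to $Z$ if and only if $P$ has an integer zero.
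\end{theorem}

Informally, for even $k$ the unknowns are the degrees of a map on the $k$-spheres of $Z$. The $2k$-cells are attached along Whitehead products and impose quadratic equations on these degrees.

A subset of a finitely generated free group is \emph{rational} if it is the set of values of the words accepted by a finite automaton.

\begin{theorem}[\cite{DGH}]\label{th-dgh}
It is decidable whether a finite system of equations in a finitely generated free group has a solution in which each unknown lies in a prescribed rational subset.
\end{theorem}

\section{Anchored classes}\label{sec-anchored}
Fix $L\ge3$ and $L$ points $x_1,\dots,x_L$, called \emph{anchors}. Give the anchor $x_i$ the label set $Y_i=\{-,+\}$, except that $Y_L=\{-,+,0\}$ when $L$ is even. Let $A$ be the complex whose faces are the sets of examples $(x_i,y)$, $y\in Y_i$, with at most one example per anchor.

Thus $A$ is the join of the sets $Y_i$. It has dimension $L-1$ and is $(L-2)$-connected. For odd $L$ it is the $\ell_1$ unit sphere in $\mathbb R^L$. For even $L$ it consists of three discs with a common boundary. In both cases it is homotopy equivalent to $T_{L-1}$, and so it is not contractible.

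\begin{definition}[Anchored class]
An \emph{anchored complex} is a complex $K$ containing $A$ as an induced subcomplex. Its class $\cH_K$ has label set $Y_L$, and its domain consists of the anchors and the vertices of $K$ outside $A$. We read each such vertex $v$ as the example $(v,+)$. The concepts are the maximal faces of $K$.
\end{definition}

Since $A$ is induced, no face gives an anchor two labels. So the concepts are well defined, and $\Delta_{\cH_K}=K$.

The points other than anchors are trivial to classify. They matter because a distribution can move through them while the mass of the anchors tends to zero, and the learner's guesses on the anchors must stay coherent along the way.

\begin{theorem}[Retraction criterion]\label{th-retract}
For every anchored complex $K$,
\[
\LR(\cH_K)=\begin{cases}L&\text{if $A$ is a retract of $K$,}\\L+1&\text{otherwise.}\end{cases}
\]
If $L$ is odd, then $\cH_K$ has no $(\eps,\ell)$-selector with $\eps<1/2$ and $\ell<\LR(\cH_K)$.
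\end{theorem}

The proof is in Appendix~\ref{app-anchored}.

\section{Applications of the retraction criterion}\label{sec-app}

\subsection{Partial classes}

\begin{lemma}\label{lem-cylinder}
Fix $L\ge3$. Given $P$, one can compute an anchored complex $K_P$ of dimension at most $2L-1$, such that $A$ is a retract of $K_P$ if and only if $P$ has an integer zero.
\end{lemma}

\begin{proof}
Take $B\subseteq Z$ and $\varphi$ from Theorem~\ref{th-extension} with $k=L-1$. Fix once and for all a homotopy equivalence $T_k\to A$ that is simplicial on an iterated barycentric subdivision of $T_k$. Subdivide $Z$ and $\varphi$ equally often, and compose with this equivalence. This does not affect extendability, so we may assume that $\varphi$ is a simplicial map $B\to A$.

Order the vertices of $B$, and let $M$ be the simplicial mapping cylinder of $\varphi$. Its faces are those of $A$, together with all subsets of
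\[
\{b_0,\dots,b_i\}\cup\{\varphi(b_i),\dots,\varphi(b_q)\},
\]
where $b_0<\dots<b_q$ is a face of $B$ and $0\le i\le q$. Let $K_P$ be $Z$ and $M$ glued along $B$. Then $A$ is induced in $K_P$, and $\dim K_P\le2k+1$.

The vertex map that is $\varphi$ on $B$ and the identity on $A$ retracts $M$ onto $A$. Together with an extension of $\varphi$ to $Z$, it retracts $K_P$ onto $A$.

Conversely, let $r\colon K_P\to A$ be a retraction. The standard triangulation of $B\times[0,1]$ maps simplicially to $M$ and gives a homotopy from the inclusion of $B$ to $\varphi$. Hence $r|_B$ is homotopic to $r\circ\varphi=\varphi$. Since $r|_B$ extends to $Z$, so does $\varphi$.
\end{proof}

\subsection{Total classes}
We fill in the undefined values of each concept with a new label. A \emph{coloring} of a class $\cH$ is a map $c$ from $\cH$ to a set of new labels, such that distinct concepts of the same color share no example. Let $h^c$ equal $h$ where $h$ is defined and $c(h)$ elsewhere, and put $\cH^c=\{h^c\mid h\in\cH\}$.

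\begin{lemma}[Completion]\label{lem-completion}
For every coloring $c$ of a finite class $\cH$,
\[
\LR(\cH)\le\LR(\cH^c)\le\max\{\LR(\cH),2\}.
\]
\end{lemma}

\begin{lemma}[Few colors]\label{lem-colors}
Given an anchored complex $K$, one can compute an anchored complex $K^\flat$ such that $A$ is a retract of $K^\flat$ if and only if it is a retract of $K$. One can also compute a coloring of $\cH_{K^\flat}$ with at most $\dim K+1+a$ colors, where $a$ is the number of nonempty faces of $A$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app-total}.

\begin{proof}[Proof of Theorem~\ref{th-main} and of the second part of Theorem~\ref{th-threshold}]
For $L\ge3$, put $\cH_P=\cH_{K_P}$ and $\cH'_P=(\cH_{K_P^\flat})^c$. By Theorem~\ref{th-retract} and Lemmas~\ref{lem-cylinder}--\ref{lem-colors}, both classes have $\LR=L$ if $P$ has an integer zero, and $\LR=L+1$ otherwise. The class $\cH'_P$ is total and needs at most $|Y_L|+2L+a$ labels. For odd $L$, the class $\cH_P$ is binary.

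Now let $L=3$. Then $a=26$, which gives $34$ labels. In $\cH_P$ only the three anchors take both labels, and they are shattered. So its VC and Littlestone dimensions are $3$. The assertion about $\LR(\cH_P,\eps)$ follows from Lemma~\ref{lem-selector}(2) and the last sentence of Theorem~\ref{th-retract}.
\end{proof}

\subsection{Sample complexity and provability}

\begin{proof}[Proof of Corollary~\ref{cor-sample}]
The $(\eps,4)$-selector in Step~1 of Appendix~\ref{app-anchored} is a continuous function of the six anchor probabilities, and this function does not depend on $K$. In the proof of Lemma~\ref{lem-selector}(1) it therefore suffices to estimate these six numbers, to an accuracy depending only on $\eps$. This proves the first assertion.

By Lemma~\ref{lem-selector} and Theorem~\ref{th-retract}, $\cH_P$ has a $(\frac14,\frac15,3)$-learner if and only if $\LR(\cH_P)=3$. A learner of sample size $n$ is a finite table of output probabilities. Its correctness is a first-order condition over the reals, since the probability of each output is a polynomial in $\mu$ and the table. So its existence is decidable by Tarski's theorem \cite{Tar}. If the second assertion failed for some computable $T$, testing all $n\le T(|X|)$ would decide whether $P$ has an integer zero.
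\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-zfc}]
The first assertion follows from $\rho=1/\LR$. For the second, note that ZFC proves $\LR(\cH_P)=3$ whenever this is true, by verifying a zero of $P$ and applying Theorem~\ref{th-main}. Suppose that it also proved $\LR(\cH_P)=4$ whenever that is true. By consistency it never proves both. A search through proofs would then solve Hilbert's tenth problem.
\end{proof}

\appendix

\section{Proofs for basic results}\label{app-basic}

\begin{proof}[Proof of Lemma~\ref{lem-selector}]
(1) By uniform continuity, there is $\gamma>0$ such that $\TV(\mu,\nu)<\gamma$ implies $\|w(\mu)-w(\nu)\|_\infty<1/L$. The learner computes the empirical distribution $\hat\mu$, which is realizable, and outputs a hypothesis of largest weight in $w(\hat\mu)$. This weight is at least $1/L$. For a sample size independent of $\mu$, we have $\TV(\mu,\hat\mu)<\gamma$ with probability at least $1-\delta$. In that event the output lies in $\supp w(\mu)$.

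(2) Let $p_f(\mu)$ be the probability that the learner outputs $f$. It is continuous in $\mu$. Writing $z_+=\max\{z,0\}$, put
\[
\tilde w_f(\mu)=\Bigl(p_f(\mu)-\frac1{L+1}\Bigr)_+\cdot\bigl(\eps'-\loss_\mu(f)\bigr)_+ .
\]
At most $L$ of these numbers are positive, and the corresponding hypotheses have loss below $\eps'$. At least one is positive, because some member of the list is output with probability at least $(1-\delta)/L>1/(L+1)$. Normalizing $\tilde w$ gives the selector.

Finally, $\rho\ge1/\LR$ is immediate from the definitions. The proof of (2) only used that some accurate hypothesis has probability above $1/(L+1)$. So $\rho>1/(L+1)$ implies $\LR\le L$, which gives $\rho\le1/\LR$.
\end{proof}

\section{Proofs for anchored classes}\label{app-anchored}

\begin{proof}[Proof of Theorem~\ref{th-retract}]
For $\mu\in K$, let $t=t(\mu)$ be the mass of the anchors. Write
\[
\mu=(1-t)\nu+t\alpha,
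\]
where $\alpha\in A$ is the conditional distribution on the anchors and $\nu$ is the conditional distribution on the other points. Each is defined when its coefficient is positive. For $\eta\in\prod_iY_i$, let $f_\eta$ be the hypothesis equal to $\eta$ on the anchors and to $+$ elsewhere. Then
\begin{equation}\label{eq-loss}
\loss_\mu(f_\eta)=t\cdot\loss_\alpha(f_\eta)\le t .
\end{equation}

\emph{Step 1: lists of size $L+1$ always suffice.} Fix $0<\eps<1$. Subdivide $A$ into simplices of diameter at most $\eps$. For each vertex $v$ of the subdivision, choose $\eta(v)$ with $\loss_v(f_{\eta(v)})=0$. Extending $v\mapsto\langle f_{\eta(v)}\rangle$ linearly gives a map $u\colon A\to\Sigma(\cF)$. Since $\dim A=L-1$, the vector $u(\alpha)$ is supported on at most $L$ hypotheses, each of loss at most $\eps$ on $\alpha$.

Put $\lambda=\min\{1,t/\eps\}$, fix any $\eta_0$, and define
\[
w(\mu)=(1-\lambda)\langle f_{\eta_0}\rangle+\lambda\,u(\alpha).
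\]
This map is continuous, also at $t=0$. If $t\ge\eps$, then $w(\mu)=u(\alpha)$. If $t<\eps$, every $f_\eta$ has loss below $\eps$. By \eqref{eq-loss}, $w$ is an $(\eps,L+1)$-selector.

\emph{Step 2: a retraction gives lists of size $L$.} Let $r\colon K\to A$ be a retraction, and put
\[
s(\mu)=(1-\lambda)\nu+\lambda\alpha,\qquad w=u\circ r\circ s .
\]
The map $s\colon K\to K$ is continuous and does not enlarge supports. If $t\ge\eps$, then $s(\mu)=\alpha$ and so $w(\mu)=u(\alpha)$. If $t<\eps$, every $f_\eta$ is again accurate. Thus $w$ is an $(\eps,L)$-selector.

\emph{Step 3: short lists give a retraction.} Let $w$ be an $(\eps,\ell)$-selector with $\eps<1/L$ and $\ell\le L$. It takes values in the $(\ell-1)$-skeleton $N$ of $\Sigma(\cF)$.

For $f\in\cF$, let $\eta_i(f)=f(x_i)$ if this label is in $Y_i$, and $\eta_i(f)=+$ otherwise. For a face $\omega$ of $N$, let $C(\omega)$ be the subcomplex of $A$ induced on the examples $(x_i,\eta_i(f))$, for $f\in\omega$ and $1\le i\le L$. It is a join of $L$ nonempty sets, and hence $(L-2)$-connected. As $\dim N\le L-1$, there is a map $\psi\colon N\to A$ with $\psi(\omega)\subseteq C(\omega)$ for every $\omega$.

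We claim that $\psi\circ w|_A$ is homotopic to the identity. For $\alpha\in A$, let $\beta(\alpha)\in A$ be the normalization of $(\alpha-\eps)_+$, taken coordinatewise. This is defined and continuous, since $\alpha$ has an atom of mass at least $1/L>\eps$.

Suppose that $(x_i,y)\in\supp\beta(\alpha)$. Then every $f\in\supp w(\alpha)$ has $f(x_i)=y$, as otherwise its loss would exceed $\eps$. So $(x_i,y)$ is the only vertex of $C(\supp w(\alpha))$ at the anchor $x_i$. It follows that $\psi(w(\alpha))$ and $\beta(\alpha)$ lie in a common face of $A$. So do $\beta(\alpha)$ and $\alpha$. Two straight-line homotopies now prove the claim.

By homotopy extension, $A$ is a retract of $K$. Moreover, $\ell=L$. Otherwise $\dim N\le L-2$, so that $\psi$ is null-homotopic, and the claim would make $A$ contractible. With Lemma~\ref{lem-selector}, Steps 1--3 prove the formula for $\LR(\cH_K)$.

\emph{Step 4: weak learners.} Let $L$ be odd, and identify $\alpha\in A$ with the vector $(\alpha(x_i,+)-\alpha(x_i,-))_i$ in the $\ell_1$ unit sphere. For $f\in\cF$, put $\bar f=(f(x_i))_i\in\{-1,1\}^L$. Then $\bar f\cdot\alpha=1-2\loss_\alpha(f)$.

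Let $w$ be an $(\eps,\ell)$-selector with $\eps<1/2$ and $\ell\le L$, and put $F(\mu)=\sum_fw_f(\mu)\bar f$. The image of $F$ lies in finitely many polytopes of dimension at most $\ell-1<L$. Choose $z$ outside them with $\|z\|_\infty<1-2\eps$, and define
\[
G=\frac{F-z}{\|F-z\|_1}\colon K\to A .
\]
For $\alpha\in A$ we have $F(\alpha)\cdot\alpha\ge1-2\eps$, and therefore $G(\alpha)\cdot\alpha>0$. The normalized straight-line homotopy joins $G|_A$ to the identity, so $A$ is a retract of $K$. If $\ell<L$, the image of $G$ has dimension at most $L-2$ and misses a point of the sphere $A$. Then $G$ is null-homotopic, a contradiction. Hence $\ell=L=\LR(\cH_K)$.
\end{proof}

\section{Proofs for total classes}\label{app-total}

\begin{proof}[Proof of Lemma~\ref{lem-completion}]
For the first inequality, restrict a selector for $\cH^c$ to $\Delta_\cH\subseteq\Delta_{\cH^c}$. In each hypothesis, replace all colors by one fixed old label. This increases neither the number of hypotheses nor their losses on $\Delta_\cH$.

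For the second, put $L=\max\{\LR(\cH),2\}$ and $m=|X|$, and fix $0<\eps<1/2$. Let $w$ be an $(\eps',L)$-selector for $\cH$, with $\eps'=\eps/(4m)$. Let $b_h$ be the uniform distribution on the concept $h$, and choose $g_h\in\supp w(b_h)$. A hypothesis of loss below $1/m$ on $b_h$ extends $h$. In particular, all members of $\supp w(b_h)$ do.

We define a selector $w'$ on each simplex $h^c$ of $\Delta_{\cH^c}$. For $\mu$ in this simplex, let $s$ be the mass of the examples labeled $c(h)$, and let $\nu$ be the conditional distribution on $h$.
\begin{itemize}
\item For $0\le s\le\eps/2$, put $w'(\mu)=w\bigl((1-\lambda)\nu+\lambda b_h\bigr)$, where $\lambda=2s/\eps$.
\item As $s$ runs over $[\eps/2,\eps]$, move linearly from $w(b_h)$ to $\langle g_h\rangle$, and then linearly to $\langle h^c\rangle$.
\item For $\eps\le s\le1-\eps$, put $w'(\mu)=\langle h^c\rangle$.
\item As $s$ runs over $[1-\eps,1]$, move linearly from $\langle h^c\rangle$ to the constant hypothesis $c(h)$.
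\end{itemize}
This is continuous on each simplex. Suppose that $\mu$ lies in the simplices of two distinct concepts. If $s>0$, they have the same color and so share no old example, which forces $s=1$. At $s=0$ both definitions give $w(\mu)$, and at $s=1$ both give the same constant hypothesis. Hence $w'$ is well defined and continuous. Its supports have size at most $L$.

It remains to bound the losses. In the first range, let $f\in\supp w'(\mu)$. If $\lambda\le1/2$, then $\loss_\nu(f)\le2\eps'$. If $\lambda\ge1/2$, then $\loss_{b_h}(f)\le2\eps'<1/m$, so $\loss_\nu(f)=0$. In either case $\loss_\mu(f)\le s+2\eps'\le\eps$.

In the second range, all hypotheses used extend $h$ and have loss at most $s\le\eps$. The hypothesis $h^c$ always has loss zero. In the last range, the constant hypothesis has loss $1-s\le\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-colors}]
Call a maximal chain of nonempty faces of $K$ a \emph{flag}. The vertices of $K^\flat$ are the flags and the vertices of $A$. For each nonempty face $\sigma$ of $K$, let $F_\sigma$ consist of all flags containing $\sigma$, together with the vertices of $\sigma$ if $\sigma$ is a face of $A$. The faces of $K^\flat$ are the subsets of the sets $F_\sigma$. Then $A$ is induced in $K^\flat$.

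Give each face of $A$ its own color, and color every other face $\sigma$ by $\dim\sigma$. Distinct faces of the same color lie in no common flag, and contribute no vertices of $A$. So their sets $F_\sigma$ are disjoint. Every concept of $\cH_{K^\flat}$ is one of these sets, which gives the coloring.

To compare retractions, it suffices to construct maps $K\to K^\flat$ and $K^\flat\to K$ that are the identity on $A$.

For the first map, assign to a simplex $\sigma_0\subset\dots\subset\sigma_q$ of $\operatorname{sd}K$ the union of the simplices $F_{\sigma_0},\dots,F_{\sigma_q}$. This union is a cone, whose apex is any flag containing the chain. The assignment is increasing. It carries the identity of $A$, because $\sigma_q\subseteq F_{\sigma_q}$ when $\sigma_q$ is a face of $A$. So the identity extends to $K$.

For the second map, let $\operatorname{St}(\sigma)$ be the subcomplex of $\operatorname{sd}K$ induced on the faces comparable with $\sigma$. It contains the geometric simplex $\sigma$. To a nonempty face $\omega$ of $K^\flat$ assign
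\[
C(\omega)=\bigcap_{\sigma\,:\,\omega\subseteq F_\sigma}\operatorname{St}(\sigma).
\]
This assignment is increasing, and it carries the identity of $A$. If $\omega$ is not a face of $A$, then one of its vertices is a flag. The faces $\sigma$ in the intersection then form a nonempty chain, and $C(\omega)$ is a cone with any of them as apex. So the identity extends to $K^\flat$.
\end{proof}

\section{Proofs for short lists}\label{app-short}
For a nonempty face $\sigma$ of $\Delta_\cH$, let $G_\sigma$ be the $(L-1)$-skeleton of the simplex on the hypotheses consistent with $\sigma$. Note that $\sigma\subseteq\tau$ implies $G_\tau\subseteq G_\sigma$. Call a continuous map $g\colon\Delta_\cH\to\Sigma(\cF)$ \emph{carried} if it sends each simplex $\sigma_0\subset\dots\subset\sigma_q$ of $\operatorname{sd}\Delta_\cH$ into $G_{\sigma_0}$.

\begin{lemma}\label{lem-carried}
$\LR(\cH)\le L$ if and only if there is a carried map.
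\end{lemma}

\begin{proof}
Let $m=|X|$. Every point of the simplex $\sigma_0\subset\dots\subset\sigma_q$ gives mass at least $1/m$ to each example of $\sigma_0$. So an $(\eps,L)$-selector with $\eps<1/m$ is carried.

Conversely, let $g$ be carried, fix $0<\eps<1$, and put $\theta=\eps/m$. Let $\kappa(\mu)$ be the normalization of $\min\{\mu,\theta\}$, taken coordinatewise. The examples of largest mass under $\kappa(\mu)$ form the nonempty set $\sigma_0=\{e\mid\mu(e)\ge\theta\}$. Thus $\kappa(\mu)$ lies in a simplex of $\operatorname{sd}\Delta_\cH$ whose smallest member is $\sigma_0$. Every hypothesis in the support of $g(\kappa(\mu))$ is consistent with $\sigma_0$, and so has loss below $m\theta=\eps$. Hence $g\circ\kappa$ is an $(\eps,L)$-selector.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{th-threshold}]
For $L=1$, a carried map is constant on each connected component of $\Delta_\cH$. It exists if and only if each component is consistent with a single hypothesis, which is decidable.

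For $L=2$, each $G_\sigma$ is a complete graph. A \emph{path system} consists of a vertex $f_\sigma$ of $G_\sigma$ for each $\sigma$, and a walk $p_{\sigma\tau}$ in $G_\sigma$ from $f_\sigma$ to $f_\tau$ for each pair $\sigma\subset\tau$. We require that for all $\sigma\subset\tau\subset\upsilon$,
\begin{equation}\label{eq-paths}
p_{\sigma\tau}\,p_{\tau\upsilon}=p_{\sigma\upsilon}
\end{equation}
after canceling backtracks.

A carried map $g$ gives a path system. Join the image of the barycenter of each $\sigma$ to a vertex $f_\sigma$ by a path in $G_\sigma$. Extend the images of the edges of $\operatorname{sd}\Delta_\cH$ by these paths, and straighten them to walks. The triangles give \eqref{eq-paths}.

Conversely, a path system defines a carried map on the $1$-skeleton of $\operatorname{sd}\Delta_\cH$. By \eqref{eq-paths}, the boundary of each triangle $\sigma\subset\tau\subset\upsilon$ is null-homotopic in $G_\sigma$, so the map extends to the triangles. It extends to all higher simplices, because graphs have trivial homotopy groups in degrees at least $2$.

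There are finitely many choices of the vertices $f_\sigma$. Fix one, and consider the free group on the edges of the complete graph on $\cF$, each given an orientation. The values of the walks from $f_\sigma$ to $f_\tau$ in $G_\sigma$ form a rational subset, with the graph itself as the automaton. Two walks with the same initial vertex agree after canceling backtracks exactly when their values agree. So \eqref{eq-paths} is a finite system of equations with rational constraints. Theorem~\ref{th-dgh} decides whether it has a solution, and Lemma~\ref{lem-carried} completes the proof.
\end{proof}

\end{document}
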